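# Riemann–Roch for higher equivariant K-theory at every prime of the representation ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a linear algebraic group $G$ over any field act on a quasi-projective scheme, possibly singular. We describe the completion of each higher equivariant K-group of coherent sheaves, at each prime of $R(G)\otimes\mathbb Q$, by higher Chow groups of a fixed-point scheme. The proof rests on an integral nonabelian localization theorem, valid at every prime of $R(G)$, and on an Atiyah–Segal theorem for ordinary (non-derived) completions. These results answer questions of Edidin and Graham and extend a theorem of Krishna.

## 1. Introduction

Throughout, $k$ is any field and $G$ is a smooth affine $k$-group, not necessarily connected or reductive. A *$G$-space* is a separated algebraic space of finite type over $k$ with a $G$-action. It is *$G$-quasi-projective* if it is a scheme with an ample $G$-linearized line bundle.

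We write $K'_i(G,X)$ for the K-theory of equivariant coherent sheaves and $K_0(G,X)$ for the ring of equivariant vector bundles. The integral representation ring is $R(G)$, with augmentation ideal $I_G$. For a field $F$ of characteristic zero put
$$\widehat{CH}{}^G(X,i)_F=\prod_j \big(CH^G_j(X,i)\otimes F\big),$$
where $CH^G_j(X,i)$ are the equivariant higher Chow groups of [EG98]. The completion of a module $M$ at a prime $\mathfrak p$ is $M^\wedge_{\mathfrak p}=\varprojlim M_{\mathfrak p}/\mathfrak p^nM_{\mathfrak p}$.

### 1.1. Previous results

Edidin and Graham identified the $I_G$-adic completion of $K'_0(G,X)_{\mathbb Q}$ with $\widehat{CH}{}^G(X,0)_{\mathbb Q}$ [EG00]. In [EG08], over $\mathbb C$ and with complex coefficients, they proved a nonabelian completion theorem and described the completion of $K'_0$ at every maximal ideal. The introduction of [EG08] poses three problems.

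* **(P1)** Prove the nonabelian theorem integrally or rationally, at maximal or prime ideals, and over arbitrary fields.
* **(P2)** Describe by cycles the completion of $K'_0$ at an arbitrary maximal or prime ideal of $R(G)_{\mathbb Q}$.
* **(P3)** Identify the completions of higher K-groups with products of higher Chow groups.

At the augmentation ideal, Krishna [Kr14] proved a higher Riemann–Roch isomorphism whose target is an adic completion of the Chow groups. In [Kr09] he treated maximal ideals of $R(G)_{\mathbb Q}$ with connected support, for $X$ smooth, $G$ connected and $k$ algebraically closed of characteristic zero. The version at $I_G$ with the product as target is in [Kr17], for smooth $X$ when $X$ is projective or toric or $G=\mathbb G_m$.

Integrally, Krishna [Kr18] proved the Atiyah–Segal theorem for $K'_0$, and for smooth projective $X$ with $G$ connected split reductive. He also showed that it fails in general. Khan and Ravi [KR, Remark 7.10] note that it holds rationally for smooth $X$. Thomason [Th86] proved a version with finite coefficients and the Bott element inverted.

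For *derived* completions of K-theory spectra there are general theorems of Carlsson–Joshua [CJ] and Krishna–Nath [KN], with Riemann–Roch theorems in [CJP] and [KR]. The paper [KN] includes maximal ideals of $R(G)\otimes k$ for $k$ algebraically closed of characteristic zero. These theorems do not determine the completions of the groups $K'_i(G,X)$, which are rarely finitely generated over $R(G)$.

### 1.2. Fixed-point schemes

Fix a faithful representation $V$ of dimension $r$. A *split point* is a ring homomorphism $\xi:R(G)\to F$ to a field such that
$$P_\xi(t)=\sum_j(-1)^j\xi(\wedge^jV)\,t^{r-j}$$
splits over $F$. The field $F$ is unrelated to $k$. Every prime of $R(G)$ is the kernel of a split point.

Let $A\subset F^\times$ be the group generated by the roots of $P_\xi$, and let $D=\operatorname{Spec}k[A]$. A homomorphism $\varphi:D\to G$, over any extension of $k$, grades each representation $W$ by $A$. Put
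$$\operatorname{tr}_\varphi(W)=\sum_{a\in A} a\dim W_a\in F.$$
Define
$$C_\xi=\{\varphi:D\to G\mid \operatorname{tr}_\varphi=\xi\},\qquad X_\xi=\{(\varphi,x)\in C_\xi\times X\mid \varphi(D)\text{ fixes }x\}.$$
These are $G$-spaces (§5).

The group $D$ acts through $\varphi$ on every $G$-sheaf on $X_\xi$ or $C_\xi$, so their K-groups are graded by $A$. After tensoring with $F$, let $\theta$ be multiplication by $a$ in weight $a$. Put $R_\xi=K_0(G,C_\xi)$. Let $\mathfrak p'$ be the kernel of $\operatorname{rk}\circ\,\theta:R_\xi\to F$; the rank is well defined by Theorem B(1).

Suppose $C_\xi$ has a $k$-point $\varphi$, and put $S=\varphi(D)$ and $Z=Z_G(S)$. We show that then
$$X_\xi=G\times^ZX^S,\qquad R_\xi=R(Z),\qquad \widehat{CH}{}^G(X_\xi,i)_F=\widehat{CH}{}^Z(X^S,i)_F. \tag{1.1}$$
Such a point exists if $k$ is separably closed, by Theorem B(1). It also exists if $G$ is connected split reductive: lift $\xi$ to the representation ring of a split maximal torus. In that case $S$ is the support used in [Th92] and [Kr09].

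### 1.3. Results

**Theorem A (Riemann–Roch).** *Let $X$ be $G$-quasi-projective and $i\ge0$.*

1. *Let $\xi:R(G)\to F$ be a split point with $\operatorname{char}F=0$, and let $\mathfrak m_\xi=\ker(R(G)\otimes F\to F)$. There is a natural isomorphism, covariant for proper maps,*
$$\tau^\xi:\big(K'_i(G,X)\otimes F\big)^\wedge_{\mathfrak m_\xi}\xrightarrow{\ \sim\ }\widehat{CH}{}^G(X_\xi,i)_F .$$
*If $X$ is smooth, $\pi:X_\xi\to X$ is the projection and $\mathcal N$ is the normal bundle of $X_\xi$ in $C_\xi\times X$, then*
$$\tau^\xi(\alpha)=\frac{\operatorname{ch}(\theta\pi^*\alpha)\,\operatorname{Td}(T_{X_\xi}-\mathfrak g)}{\operatorname{ch}(\theta\lambda_{-1}\mathcal N^\vee)}.$$

2. *Let $\mathfrak p$ be any prime of $R(G)_{\mathbb Q}$, with residue field $\kappa$ and residue map $\xi$. Let $F$ be the splitting field of $P_\xi$ over $\kappa$, and $\Gamma=\operatorname{Gal}(F/\kappa)$. Then $\tau^\xi$ induces*
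$$\big(K'_i(G,X)_{\mathbb Q}\big)^\wedge_{\mathfrak p}\ \cong\ \big\{c\in\widehat{CH}{}^G(X_\xi,i)_F^{\,\Gamma}\ \big|\ \nabla_\partial c=0\text{ for all }\partial\in\operatorname{Der}_{\mathbb Q}(F)\big\}.$$
*The $\Gamma$-action and the connection $\nabla$ are defined geometrically in §6.3. If $\mathfrak p$ is maximal, then $F$ is a number field and the condition on $\nabla$ is empty.*

3. *Finitely many of the maps $\tau^\xi$, each with $A$ finite, are jointly injective on $K'_i(G,X)_{\mathbb Q}$.*

For example, let $G=\mathbb G_m$, $X=\operatorname{Spec}k$, $i=0$ and $\mathfrak p=0$. Then $F=\mathbb Q(a)$, the Chow side is $F[[z]]$, and $\tau^\xi(t)=ae^z$. Part (2) identifies $\mathbb Q(t)$ with the kernel of $a\,\partial/\partial a-\partial/\partial z$.

**Theorem B (integral nonabelian localization).** *Let $\xi:R(G)\to F$ be a split point, with $F$ of any characteristic.*

1. *The scheme $C_\xi$ is smooth and nonempty, and $[C_\xi/G]$ is connected. If $\varphi\in C_\xi(k)$, then $C_\xi=G/Z$, so (1.1) holds.*

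2. *The ring $\mathcal O_\xi=(R_\xi)_{\mathfrak p'}$ is a localization of an étale $R(G)$-algebra. For every $G$-space $X$, pull-back and push-forward give isomorphisms*
$$\mathcal O_\xi\otimes_{R(G)}K'_i(G,X)\xrightarrow{\ \sim\ }K'_i(G,C_\xi\times X)_{\mathfrak p'}\xleftarrow{\ \sim\ }K'_i(G,X_\xi)_{\mathfrak p'}.$$

For the third theorem, let $U_n\subset V^{\oplus n}$ be the set of $n$-tuples spanning $V$, for $n\geq r$. Embed $U_n$ in $U_{n+1}$ by appending $0$, and put $X_n=(X\times U_n)/G$.

Choose a *block group* $H=\prod GL_{r_j}\subset GL_r$ containing $G$, with diagonal torus $T$. Let $N\ge1$ kill the torsion in the character groups of all $T$-stabilizers on $H\times^GX$. There are finitely many such stabilizers (Lemma 2.2).

**Theorem C (Atiyah–Segal for ordinary completions).** *Let $X$ be any $G$-space, and let $\rho_n:K'_i(G,X;\Lambda)\to K'_i(X_n;\Lambda)$ be the pull-back.*

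1. *For $\Lambda=\mathbb Z,\ \mathbb Z[1/N],\ \mathbb Q$ or $\mathbb Z/m$, the kernels of the $\rho_n$ define the $I_G$-adic topology. Hence the map*
$$K'_i(G,X;\Lambda)^\wedge_{I_G}\to\varprojlim_n K'_i(X_n;\Lambda)$$
*from the $I_G$-adic completion is injective.*

2. *For $\Lambda=\mathbb Z[1/N],\ \mathbb Q$ or $\mathbb Z/m$, and each $n$, the image of $K'_i(X_{n'};\Lambda)$ in $K'_i(X_n;\Lambda)$ equals $\operatorname{im}\rho_n$ for $n'\gg n$. Hence the map in (1) is bijective and $\varprojlim^1K'_i(X_n;\Lambda)=0$.*

Part (2) is false for $\Lambda=\mathbb Z$, by Krishna's example $G=\mathbb G_m$, $X=\mathbb G_m/\mu_2$ [Kr18], in which $N=2$.

### 1.4. What is new

Theorem B solves (P1). Theorem A solves (P2) and (P3) for $G$-quasi-projective schemes. For (P3), take $k=F=\mathbb C$ and let $\xi$ be evaluation at a semisimple element $h$; the target is then $\prod_jCH_j^{Z_G(h)}(X^h,i)_{\mathbb C}$.

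Compared with [Kr09], Theorem A removes the hypotheses on the field, the connectedness of $G$, the smoothness of $X$, the connectedness of the support, and the maximality of the ideal. To my knowledge, A(2) is new even for $i=0$. For $i>0$ and general $X$, Theorem C is new with coefficients $\mathbb Z$, $\mathbb Z[1/N]$ and $\mathbb Z/m$, and with coefficients $\mathbb Q$ when $X$ is singular.

Quasi-projectivity is needed in order to quote Bloch's Riemann–Roch theorem. For a general $G$-space, the proof gives the isomorphism in A(1) with target $\varprojlim_n K'_i((X_\xi)_n)\otimes F$.

The residue field extension in Theorems A and B cannot be ignored, and [Kr09, Theorem 1.3] needs this correction. Take $G=SL_2$, $X=\operatorname{Spec}k$ and $\mathfrak m=(t+t^{-1}-4)$. The support and its centralizer $Z$ both equal the maximal torus. The completions of $R(G)_{\mathbb Q}$ and $R(Z)_{\mathbb Q}$ have residue fields $\mathbb Q$ and $\mathbb Q(\sqrt3)$, so they are not isomorphic.

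The substitute for finite generation is Proposition 3.1. It adapts to higher K-theory of singular spaces the orbit filtration of Duflot [Du] and Allday–Franz–Puppe [AFP]; Vezzosi–Vistoli [VV03] used this filtration for regular spaces. The twist $\theta$ and the passage to $GL_r$ follow [EG08]. Using diagonalizable subgroups in place of group elements goes back to [Th92] and [VV02]. Étale localization appears, for topological K-theory with complex coefficients, in [FHT].

## 2. Preliminaries

We use the following standard properties of equivariant $K'$-theory ([Th87], [Me]; see also [Kh] for algebraic spaces and stacks).

* Localization, dévissage, homotopy invariance and the projective bundle theorem hold.
* There are pull-backs along maps of finite Tor-dimension, and the projection formula holds.
* $K'=K$ for smooth $G$-quasi-projective schemes.
* $K'(G,X)$ depends only on the stack $[X/G]$.

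If a central diagonalizable subgroup acts trivially on $X$, the category of equivariant sheaves is the direct sum of its weight subcategories. The K-groups decompose accordingly.

For an equivariant regular closed immersion $\iota$ with normal bundle $\mathcal N$,
$$\iota^*\iota_*=\lambda_{-1}(\mathcal N^\vee)\quad\text{on }K'_*. \tag{2.1}$$
Indeed, the homology sheaves of $L\iota^*\iota_*\mathcal F$ are $\mathcal F\otimes\wedge^p\mathcal N^\vee$. These are exact in $\mathcal F$, so the additivity theorem applies to the truncation filtration.

In §§2–4, $\Lambda$ is any of the coefficients in Theorem C(1).

**Lemma 2.1.** *Let $T\subset L\subset H$ be block groups. Then $R(L)$ is faithfully flat over $R(H)$, and for every $H$-space $Y$,*
$$R(L)\otimes_{R(H)}K'_i(H,Y;\Lambda)\cong K'_i(L,Y;\Lambda).$$
*Moreover, $I_HR(T)$ contains a power of $I_T$.*

*Proof.* The space $H/T$ is an iterated affine bundle over the flag variety, which is an iterated projective bundle. So $R(T)$ is free over $R(H)$ on a finite set of monomials, and $K'_i(T,Y;\Lambda)$ is the sum of copies of $K'_i(H,Y;\Lambda)$ indexed by the same monomials. This is the case $L=T$. The general case follows by applying the faithfully flat functor $R(T)\otimes_{R(L)}-$.

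Each coordinate character $t_j$ is a root of $\prod_l(t-t_l)\in R(H)[t]$, which is congruent to $(t-1)^r$ modulo $I_H$. This gives the last claim. ∎

For a subgroup scheme $S$ of a split torus $T$, let $J_S\subset R(T)$ be the ideal generated by the elements $\chi-1$ with $\chi|_S=1$.

**Lemma 2.2.** *For a $T$-space $Y$, the set $\Sigma(Y)$ of stabilizers of geometric points is finite. Some product of ideals $J_S$ with $S\in\Sigma(Y)$, with repetitions allowed, annihilates $K'_*(T,Y;\Lambda)$.*

*Proof.* We may assume $Y$ reduced and nonempty. By Thomason's generic slice theorem [Th86, Prop. 4.10], $Y$ has a nonempty invariant open subspace $U\cong(T/S)\times U/T$. A character trivial on $S$ defines a trivial equivariant line bundle on $U$. So $J_S$ kills $K'_*(T,U;\Lambda)$. Conclude by localization and noetherian induction. ∎

**Lemma 2.3.** *On an algebraic space $B$ of finite type and dimension $d$, any product of $d+1$ virtual vector bundles of rank zero annihilates $K'_*(B;\Lambda)$.*

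*Proof.* The first factor vanishes on a dense open subspace. So it maps $K'_*(B;\Lambda)$ into the image of the $K'$-theory of a closed subspace of smaller dimension. Use induction and the projection formula. ∎

### Koszul towers

A tower is *pro-zero* if each term receives the zero map from some later term. Pro-zero towers are closed under subquotients and extensions.

Let $\mathfrak a=(x_1,\dots,x_s)$ be an ideal of a noetherian ring $R$, and let $M$ be any $R$-module. Consider the tower of Koszul homology groups
$$\mathbf H_p^{\mathfrak a}(M)=\{H_p(x_1^n,\dots,x_s^n;M)\}_n .$$
The tower of Koszul complexes is pro-isomorphic to $\{R/\mathfrak a^n\}$ in the derived category of $R$ [St, Tag 0921]. So $\mathbf H^{\mathfrak a}_p(M)$ is pro-isomorphic to $\{\operatorname{Tor}^R_p(M,R/\mathfrak a^n)\}$. Writing "$=0$" for pro-zero, the two descriptions give the following facts.

* **(H1)** Up to pro-isomorphism, $\mathbf H_p^{\mathfrak a}(M)$ depends only on $\sqrt{\mathfrak a}$. If $M$ is a module over a noetherian $R$-algebra $R'$, it may be computed over $R'$.
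* **(H2)** If $M$ is free over such an $R'$, of any rank, then $\mathbf H_p^{\mathfrak a}(M)=0$ for $p\ge1$.
* **(H3)** Vanishing of $\mathbf H_p^{\mathfrak a}$ passes to extensions.
* **(H4)** If $\mathfrak a+\mathfrak b=R$, then $\mathbf H_p^{\mathfrak{ab}}\cong\mathbf H_p^{\mathfrak a}\oplus\mathbf H_p^{\mathfrak b}$.

## 3. The module structure for torus actions

Let $T$ be a split torus and $Y$ a $T$-space. Let $N$ kill the torsion in the character groups of all members of $\Sigma(Y)$.

**Proposition 3.1.** *The $R(T)$-module $K'_i(T,Y;\Lambda)$ has a finite filtration with quotients of the form $P\otimes_{\mathbb Z} R(S)$. Here $T=S\times T'$ is a product of subtori, and $P=K'_i(T',W;\Lambda)$ for a $T'$-space $W$. Moreover, $P$ is a module over the finite free $\mathbb Z$-algebra*
$$\mathcal B=R(T')/\big((s_1^N-1)^c,\dots,(s_e^N-1)^c\big),$$
*for a basis $s_1,\dots,s_e$ of the characters of $T'$ and some $c\geq1$.*

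*Proof.* List the distinct maximal subtori of the members of $\Sigma(Y)$ as $S_1,\dots,S_q$, in order of non-increasing dimension. With reduced structures, put
$$Y_j=Y^{S_1}\cup\dots\cup Y^{S_j},\qquad W_j=Y_j\setminus Y_{j-1}.$$
Each $Y_j$ is closed, and $Y_q=Y_{\rm red}$.

Consider a geometric point of $W_j$. The maximal subtorus of its stabilizer is some $S_l\supset S_j$, with $l\ge j$ because the point is not in $Y_{j-1}$. By dimension, $S_l=S_j$.

Choose $T=S_j\times T_j$. Then $S_j$ acts trivially on $W_j$, and the stabilizers of $T_j$ on $W_j$ are finite and killed by $N$. The weight decomposition gives
$$K'_*(T,W_j;\Lambda)=K'_*(T_j,W_j;\Lambda)\otimes R(S_j). \tag{3.1}$$
By Lemma 2.2 for $T_j$, there is $c$ such that $(\chi^N-1)^c$ kills (3.1) for every character $\chi$ trivial on $S_j$. So (3.1) has the required form.

It remains to show that the boundary maps
$$K'_{i+1}(T,W_j;\Lambda)\to K'_i(T,Y_{j-1};\Lambda)$$
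vanish for all $i$. We use induction on $j$. By the inductive hypothesis, the target is an iterated extension of the modules $K'_i(T,W_l;\Lambda)$ with $l<j$.

No $S_l$ with $l<j$ is contained in $S_j$. A lattice is not a finite union of sublattices of smaller rank. So there is a character $\chi$ that is trivial on $S_j$ and nontrivial on every $S_l$ with $l<j$.

By (3.1), $K'_i(T,W_l;\Lambda)$ is graded by the character lattice of $S_l$. On it, $\chi^N$ is an automorphism of nonzero degree. Elements have finite support and the lattice is torsion-free, so $\chi^N-1$ is injective on this module. Hence $\chi^N-1$ is injective on the target of the boundary map. It is nilpotent on the source, so the boundary map is zero. ∎

**Proposition 3.2.** *Let $M=K'_i(T,Y;\Lambda)$.*

1. *If $\Lambda=\mathbb Q$ or $\mathbb Z/m$, then $\mathbf H_p^{\mathfrak a}(M)=0$ for all $p\ge1$ and all ideals $\mathfrak a\subset R(T)$.*
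2. *If $\Lambda=\mathbb Z[1/N]$, then $\mathbf H_p^{I_T}(M)=0$ for $p\ge1$.*
3. *If $\Lambda=\mathbb Z$, then $\mathbf H_p^{I_T}(M)=0$ for $p\ge2$.*
4. *If $\Lambda=\mathbb Q$, then $M$ is $\mathfrak n$-adically separated, where $\mathfrak n$ is generated by all the elements $\chi^N-1$.*

*Proof.* For (1)–(3), it suffices by (H3) to treat a module $P\otimes R(S)$ as in Proposition 3.1.

(1) Here $P$ is a module over the artinian ring $\mathcal B\otimes\mathbb Q$ or $\mathcal B/m^2$. So it has a finite filtration whose quotients are vector spaces over residue fields $E$ of that ring. Thus $P\otimes R(S)$ has a finite filtration whose quotients are free over the noetherian domains $E\otimes R(S)$. Apply (H2).

For (2) and (3), choose generators $x$ of $I=I_{T'}$, and let $y$ be the standard generators of $I_S$. The Koszul complex of $y^n$ on $R(S)$ is a $\mathbb Z$-free resolution of the free abelian group $R(S)/(y^n)$. Therefore
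$$H_p(x^n,y^n;P\otimes R(S))=H_p(x^n;P)\otimes R(S)/(y^n),$$
compatibly with the transition maps. So it suffices to treat $\mathbf H^I_p(P)$.

(2) The polynomials $s-1$ and $(s^N-1)/(s-1)$ are comaximal over $\mathbb Z[1/N]$. So $\mathcal B[1/N]$ is a product of two rings, with $I$ nilpotent in one and the unit ideal in the other. By (H1), $\mathbf H_p^I(P)=0$ for $p\ge1$.

(3) The ring $\mathcal B$ has dimension one, and $I\mathcal B$ is a minimal prime. Choose $f\in I\mathcal B$ outside all other minimal primes. Then $V(f)$ is the disjoint union of $V(I\mathcal B)$ and a finite set of closed points. By (H1) and (H4), $\mathbf H_p^I(P)$ is a summand of $\mathbf H_p^{(f)}(P)$. The latter vanishes for $p\ge2$.

(4) In each field $E$ from (1) we have $s_j^N=1$. So $\mathfrak n$ generates a proper ideal of $E\otimes R(S)$. By Krull's theorem, the quotients of the filtration in (1) are separated.

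In an extension $0\to M'\to M\to M''\to0$ with $\mathbf H_1^{\mathfrak n}(M'')=0$, the kernels of $M'/\mathfrak n^nM'\to M/\mathfrak n^nM$ form a pro-zero tower. So the $\mathfrak n$-adic topology of $M$ induces that of $M'$. Hence $M$ is separated if $M'$ and $M''$ are, and (4) follows by induction. ∎

## 4. Proof of Theorem C

Put $Y=H\times^GX$. For a smooth $T$-variety $W$, put $\Phi_i(W)=K'_i(T,Y\times W;\Lambda)$. This functor is contravariant for all $T$-maps and is $\mathbb A^1$-invariant. Write $M_i=\Phi_i(\operatorname{Spec}k)$.

View $V^{\oplus n}$ as the space of $r\times n$ matrices. Let $U'_n$ be the open set where every row is nonzero, and let $\rho'_n:M_i\to\Phi_i(U'_n)$ be the pull-back.

**Step 1: the torus and the spaces $U'_n$.** We use the spectral sequence of a cube, as in [Kr17].

For $J\subset\{1,\dots,r\}$, let $V_n(J)\subset V^{\oplus n}$ be the subspace where the rows indexed by $J$ vanish. Consider the categories of coherent $T$-sheaves on $Y\times V^{\oplus n}$ supported on $Y\times V_n(J)$. They form an $r$-cube under inclusion. By repeated localization, the total cofibre of its K-theory is $K'(T,Y\times U'_n)$.

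By dévissage and homotopy invariance, each vertex has homotopy groups $M_*$ with coefficients in $\Lambda$. By (2.1), an edge in direction $j$ induces multiplication by $x_j^n$, where $x_j=1-t_j^{-1}$. Filtering by $|J|$ gives a spectral sequence
$$E^2_{p,q}(n)=H_p(x_1^n,\dots,x_r^n;M_q)\ \Longrightarrow\ \Phi_{p+q}(U'_n),\qquad0\le p\le r.$$
Its edge map is induced by $\rho'_n$.

Pull-back to $V^{\oplus n}\times V$ identifies the K-theory of the $n$-th cube with that of the cube with supports $V_n(J)\times V$. These supports contain $V_{n+1}(J)$. This gives a morphism $E(n+1)\to E(n)$. On the $J$-th summand of $E^1$ it is multiplication by $\prod_{j\in J}x_j$, which is the Koszul transition map. On abutments it is pull-back along $U'_n\to U'_{n+1}$.

Consider the edge maps $M_i/(x_1^n,\dots,x_r^n)M_i\to\Phi_i(U'_n)$. The tower of their kernels is a finite extension of subquotients of the towers $\mathbf H^{I_T}_p(M_{i-p+1})$ with $p\ge2$. The tower of their cokernels is a finite extension of subquotients of the towers $\mathbf H_p^{I_T}(M_{i-p})$ with $p\ge1$. Proposition 3.2 now gives:

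* **(a)** For every $b$, we have $\ker\rho'_n\subset I_T^bM_i$ for $n\gg0$.
* **(b)** If $\Lambda$ is as in C(2), the image of $\Phi_i(U'_{n'})$ in $\Phi_i(U'_n)$ is $\operatorname{im}\rho'_n$ for $n'\gg n$.

**Step 2: from $U'_n$ to $U_n$.** We have $U_n\subset U'_n$. There is also a $T$-map $U'_n\to U_{rn}$, which places the $j$-th row in the $j$-th block of $n$ columns. The latter map shows that (a) holds for the spaces $U_n$.

Any two $T$-maps $f,g:W\to U_l$ are joined in $U_{2l}$ by the linear homotopies
$$(f,0)\sim(f,g)\sim(g,g)\sim(g,0).$$
So the standard inclusion $U_n\to U_{2rn'}$ induces the same map on $\Phi_i$ as the composite
$$U_n\to U'_n\to U'_{n'}\to U_{rn'}\to U_{2rn'}.$$
Hence (b) also holds for the spaces $U_n$.

**Step 3: from $T$ to $G$.** Put $M=K'_i(G,X;\Lambda)=K'_i(H,Y;\Lambda)$. By Lemma 2.1, the map $M_i\to\Phi_i(U_n)$ is obtained from $\rho_n$ by the faithfully flat base change $R(H)\to R(T)$. So (b) descends, which is the first assertion of C(2).

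By the same lemma, (a) gives $\ker\rho_n\subset I_H^bM\subset I_G^bM$ for $n\gg0$. Conversely, Lemma 2.3 gives $I_G^{\,\dim X_n+1}M\subset\ker\rho_n$. This proves C(1).

The completion of $M$ is therefore $\varprojlim\operatorname{im}\rho_n$. The remaining assertions of C(2) follow, since the tower satisfies the Mittag-Leffler condition with stable images $\operatorname{im}\rho_n$. ∎

**Corollary 4.1.** *Let $\mathcal R\to K_0(G,X)$ be a map of $R(G)$-algebras. Let $\mathfrak a\supset I_G\mathcal R$ be an ideal that maps to classes of rank zero. Then the $\mathfrak a$-adic and $I_G$-adic topologies on $M=K'_i(G,X)$ coincide.*

*Proof.* By Lemma 2.3, $\mathfrak a^{\dim X_n+1}M\subset\ker\rho_n$. Apply C(1). ∎

## 5. Proof of Theorem B

Now take $H=GL(V)$, $Y=H\times^GX$ and $M=K'_i(G,X)$.

Start with any $a_1,\dots,a_r\in F^\times$, with equal entries adjacent. Let $A$ be the group they generate and $D=\operatorname{Spec}k[A]$. The rule $t_j\mapsto a_j$ defines an embedding $D\subset T$ and a ring map $h:R(T)\to F$. The centralizer $L$ of $D$ in $H$ is a block group. Put $\mathfrak q=\ker(h|_{R(L)})$.

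The homomorphisms $D\to H$ with weights $a_1,\dots,a_r$ form the smooth affine scheme $\widetilde C=H/L$. Let $C_0\subset\widetilde C$ be the locus of those that factor through $G$. Let $X_0\subset C_0\times X$ be the locus of pairs $(\varphi,x)$ such that $\varphi(D)$ fixes $x$.

A homomorphism $D\to H$ fixes $[1,x]\in Y$ exactly when it factors through $G$ and fixes $x$. Consequently
$$[(\widetilde C\times X)/G]=[Y/L],\qquad[X_0/G]=[Y^D/L],\qquad[C_0/G]=[(H/G)^D/L]. \tag{5.1}$$

The fixed locus $Y^D$ is closed. Indeed, the stabilizer locus in $D\times Y$ is closed, and $Y^D$ is cut out by the coefficients of its equations in the basis $A$ of $k[D]$. Fixed loci of $D$ on smooth schemes are smooth [CGP, Prop. A.8.10]. So $C_0$ is a smooth closed subscheme of $\widetilde C$, and $X_0$ is smooth if $X$ is smooth and $G$-quasi-projective. We have closed immersions
$$X_0\xrightarrow{\ \varepsilon\ }C_0\times X\xrightarrow{\ \iota\ }\widetilde C\times X,$$
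and $\iota$ is regular.

Put $R_0=K_0(G,C_0)$ and $\widetilde R=K_0(G,\widetilde C)$. By Lemma 2.1 and (5.1),
$$\widetilde R=R(L)\otimes_{R(H)}R(G),\qquad K'_i(G,\widetilde C\times X)=\widetilde R\otimes_{R(G)}M. \tag{5.2}$$

**Step 1: $R(H)\to R(L)$ is étale at $\mathfrak q$.** The scheme $\operatorname{Spec}R(H)$ parametrizes monic polynomials of degree $r$ with invertible constant term. The scheme $\operatorname{Spec}R(L)$ parametrizes tuples of such polynomials, one for each block. The map between them is multiplication. Up to sign, its Jacobian is the product of the pairwise resultants. At $h$, the factors are powers of $t-a$ for distinct values of $a$, so the Jacobian is nonzero.

**Step 2: $(\iota\varepsilon)_*$ is an isomorphism at $\mathfrak q$.** Put $Y'=Y\setminus Y^D$. No $S\in\Sigma(Y')$ contains $D$. So for each such $S$, some character $\chi$ is trivial on $S$ and nontrivial on $D$. Since the character group of $D$ is $A\subset F^\times$, we have $h(\chi)\ne1$. Thus $J_S\not\subset\ker h$.

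Lemma 2.2 gives $K'_*(T,Y')_{\ker h}=0$. The local map $R(L)_{\mathfrak q}\to R(T)_{\ker h}$ is faithfully flat, so Lemma 2.1 gives $K'_*(L,Y')_{\mathfrak q}=0$. Apply the localization sequence.

**Step 3: $\iota^*$ and $\varepsilon_*$ are isomorphisms at $\mathfrak q$.** Let $e\in R_0$ be $\lambda_{-1}$ of the conormal bundle of $C_0$ in $\widetilde C$.

First take $X=\operatorname{Spec}k$. Step 2 gives $1=\iota_*y$ for some $y\in(R_0)_{\mathfrak q}$. By (2.1), $1=ey$. So $e$ is a unit at $\mathfrak q$.

For general $X$, (2.1) now shows that $\iota^*\iota_*$ is bijective at $\mathfrak q$. By Step 2, $\iota_*$ is surjective at $\mathfrak q$. So $\iota_*$, $\iota^*$ and $\varepsilon_*$ are all bijective at $\mathfrak q$. Together with (5.2), this gives a ring isomorphism $\widetilde R_{\mathfrak q}\cong(R_0)_{\mathfrak q}$ and $R_0$-linear isomorphisms
$$(R_0)_{\mathfrak q}\otimes_{R(G)}M\xrightarrow{\sim}K'_i(G,C_0\times X)_{\mathfrak q}\xleftarrow{\sim}K'_i(G,X_0)_{\mathfrak q}. \tag{5.3}$$

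**Step 4: the components.** Let $\Pi$ be the finite set of connected components of $[C_0/G]$. Ranks of weight spaces are locally constant, so $\operatorname{tr}_\varphi$ has a constant value $\operatorname{tr}_c$ on each $c\in\Pi$. We claim that
$$(\operatorname{tr}_c)_c:\ R(G)\otimes_{R(H),h}F\to F^{\Pi}\quad\text{is surjective with nilpotent kernel.} \tag{5.4}$$

By (5.2) and Step 3, the source equals $R_0\otimes_{R(L),h}F$. The twist $\theta$ gives compatible ring automorphisms of $R(L)\otimes F$ and $R_0\otimes F$. On the first ring we have $h=\operatorname{rk}\circ\,\theta$. So $\theta$ identifies the source with $(R_0/I_LR_0)\otimes F$, and it identifies the map in (5.4) with the rank map.

Apply Corollary 4.1 to $L$ acting on $(H/G)^D$, with $i=0$. It shows that $I_LR_0$ contains a power of the kernel of the surjection $\operatorname{rk}:R_0\to\mathbb Z^\Pi$. This proves (5.4).

**Step 5: conclusion.** Let the $a_j$ be the roots of $P_\xi$. Then $\xi$ and $h$ agree on $R(H)$. Any $\varphi$ with $\operatorname{tr}_\varphi=\xi$ has weights $a_1,\dots,a_r$ on $V$, so it lies in $C_0$. By (5.4), exactly one $c\in\Pi$ has $\operatorname{tr}_c=\xi$. So $C_\xi$ is a nonempty open and closed subscheme of $C_0$, and $[C_\xi/G]$ is connected.

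The ring $R_\xi$ is a direct factor of $R_0$, and $\mathfrak p'$ lies over $\mathfrak q$. So $\mathcal O_\xi$ is a localization of $\widetilde R_{\mathfrak q}$. By Step 1 and (5.2), it is a localization of an étale $R(G)$-algebra. Localizing (5.3) at $\mathfrak p'$ proves B(2).

The tangent space of $C_\xi$ at a geometric point is the space of cocycles $Z^1(D,\mathfrak g)$. The differential of the orbit map has the coboundaries as its image. Since $D$ is diagonalizable, $H^1(D,\mathfrak g)=0$. So the orbit maps are smooth, and every geometric orbit is open, hence also closed. By connectedness, the orbit of a $k$-point is all of $C_\xi$. Thus $C_\xi=G/Z$, which proves B(1). ∎

A geometric point of $C_\xi$ is an embedding of $D$ in $G$. So the weights of any faithful representation generate $A$. It follows that $A$, $C_\xi$ and $X_\xi$ do not depend on $V$.

## 6. Proof of Theorem A

### 6.1. The augmentation ideal

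For quasi-projective $k$-schemes $B$ there are Riemann–Roch isomorphisms
$$\tau_B:K'_i(B)_{\mathbb Q}\xrightarrow{\sim}\bigoplus_jCH_j(B,i)_{\mathbb Q}$$
([Bl, Thm. 9.1], built on [Gi, Thm. 4.1]). If $B$ is closed in a smooth scheme $P$, then $\tau_B$ is $\operatorname{Td}(T_P)$ times the Chern character with supports in $B$. These maps have the following properties.

* **(R1)** They commute with proper push-forward.
* **(R2)** $\tau(e\alpha)=\operatorname{ch}(e)\tau(\alpha)$ for $e\in K_0(B)$.
* **(R3)** $\tau f^*=\operatorname{Td}(T_f)f^*\tau$ if $f$ is an open immersion, a vector bundle, or a projection $\mathbb P^n\times B\to B$.

For (R3), note that each such $f$ is the base change of a smooth map $P'\to P$ for a suitable $P$, and that the Chern character with supports commutes with pull-back. For a vector bundle, use the fact that it is pulled back from the product of a projective space and a Grassmannian.

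Let $X$ be $G$-quasi-projective. Then the $X_n$ are quasi-projective, by descent of ample line bundles (cf. [EG98, Prop. 23]). As in [EG00], property (R3) shows that the maps $\operatorname{Td}(V^{\oplus n})^{-1}\tau_{X_n}$ form an isomorphism of towers
$$\{K'_i(X_n)\otimes F\}_n\cong\Big\{\bigoplus_jCH_{j+rn-\dim G}(X_n,i)\otimes F\Big\}_n .$$
For fixed $n$, only finitely many $j$ contribute. For fixed $j$, the tower stabilizes at $CH^G_j(X,i)\otimes F$. So the limit of the right side is $\widehat{CH}{}^G(X,i)_F$ with the product topology.

The assertions of Theorem C about kernels and images persist after tensoring with $F$. We obtain an isomorphism of topological groups
$$\tau^G:\big(K'_i(G,X)\otimes F\big)^\wedge_{I_G}\xrightarrow{\sim}\widehat{CH}{}^G(X,i)_F. \tag{6.1}$$
It satisfies (R1) and (R2). For smooth $X$ it equals $\operatorname{ch}(-)\operatorname{Td}(T_X-\mathfrak g)$.

The map $\tau^G$ can be computed from any other open subsets of representations that have free action, quasi-projective quotient and complement of large codimension. To compare two choices $U$ and $U'$, apply (R3) to $(X\times U\times U')/G$, which is open in a vector bundle over each of the two quotients.

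*Remark.* The target of (6.1) agrees with the adic completion used in [Kr09] and [Kr14]. Let $J$ be the ideal of positive-degree elements in the Chow ring of $BG$, and put $CH=\bigoplus_jCH_j^G(X,i)\otimes F$. By (6.1), the closure of the image of $I_G^nK'_i(G,X)\otimes F$ is open. By (R2), it lies in $\prod_j(J^nCH)_j$. So $CH_j\subset J^nCH$ for $j\ll0$. Conversely, $J^nCH$ lies in dimensions at most $\dim X-n$.

### 6.2. Proof of A(1)

Put $M=K'_i(G,X)\otimes F$ and $M'=K'_i(G,X_\xi)\otimes F$. Let $\mathfrak m=\mathfrak m_\xi$, and let $\mathfrak m'$ be the kernel of $\operatorname{rk}\circ\,\theta:R_\xi\otimes F\to F$.

By Theorem B, the local map
$$(R(G)\otimes F)_{\mathfrak m}\to(R_\xi\otimes F)_{\mathfrak m'}$$
is flat, and $\mathfrak m$ generates the maximal ideal of its target. Both residue fields are $F$. So the map is an isomorphism modulo each $\mathfrak m^n$. Theorem B(2) therefore gives isomorphisms
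$$\ell=\varepsilon_*^{-1}\mathrm{pr}^*:\ M/\mathfrak m^nM\xrightarrow{\sim}M'/\mathfrak m'^nM'.$$

Weights add under tensor products. So $\theta(e\alpha)=\theta(e)\theta(\alpha)$ for $e\in R_\xi\otimes F$ and $\alpha\in M'$. Also $\theta(\mathfrak m')$ is the ideal of rank-zero elements. By Corollary 4.1, $\theta$ identifies the $\mathfrak m'$-adic completion of $M'$ with its $I_G$-adic completion.

The scheme $X_\xi$ is $G$-quasi-projective, since $C_\xi$ is affine. So (6.1) applies to it, and
$$\tau^\xi=\tau^G\circ\theta\circ\ell$$
is an isomorphism. Each factor commutes with proper push-forward.

If $X$ is smooth, then (2.1) gives $\pi^*\alpha=\lambda_{-1}(\mathcal N^\vee)\,\ell(\alpha)$. The weights $a$ of $\mathcal N$ are all different from $1$. So $\operatorname{ch}(\theta\lambda_{-1}\mathcal N^\vee)$ has constant term $\prod(1-a^{-1})\ne0$ on each component, and is invertible. The stated formula follows. ∎

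### 6.3. Proof of A(2)

Since $C_\xi\ne\emptyset$, the map $\xi$ takes values in the subring $\mathbb Q[a_1^{\pm1},\dots,a_r^{\pm1}]$ of $F$. So $F=\mathbb Q(a_1,\dots,a_r)$, and $\kappa$ is finitely generated. If $\mathfrak p$ is maximal, this subring contains $\kappa$ and so equals $F$. Then $F$ is a number field, by Zariski's lemma.

**The Galois action.** The group $\Gamma$ preserves $A$. It acts on homomorphisms $\varphi:D\to G$ by relabelling weight $a$ as $\gamma a$. Since $\operatorname{tr}_{\gamma\varphi}=\gamma\circ\operatorname{tr}_\varphi$, it acts on $C_\xi$ and $X_\xi$, commuting with $G$.

Let $\gamma$ act on their K-groups and Chow groups, tensored with $F$, by $\gamma_*\otimes\gamma$. The map $\gamma_*$ takes weight $a$ to weight $\gamma a$, so $\theta$ is equivariant. The maps $\ell$ and $\tau^G$ are equivariant by naturality. Hence
$$\tau^\xi\circ(1\otimes\gamma)=(\gamma_*\otimes\gamma)\circ\tau^\xi. \tag{6.2}$$

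**The connection.** By (5.1), $[X_\xi/G]=[Y_\xi/L]$ for an open and closed subscheme $Y_\xi\subset Y^D$. It is $L$-quasi-projective. Both presentations have the same approximations $(X_\xi)_n$, so they have the same Chow groups and the same Riemann–Roch map $\tau$.

A homomorphism $\lambda:A\to\mathbb Z$ is a cocharacter of $D$. The group $D$ is central in $L$ and acts trivially on $Y_\xi$. Restriction along the homomorphism $\mu_\lambda:\mathbb G_m\times L\to L$, $(t,l)\mapsto\lambda(t)l$, therefore gives
$$\mu_\lambda^*:CH^L_*(Y_\xi,i)\to CH_*^{\mathbb G_m\times L}(Y_\xi,i)=CH^L_*(Y_\xi,i)[z],\qquad z=c_1(t).$$
Let $\delta_\lambda(c)$ be the coefficient of $z$ in $\mu_\lambda^*c$. This operator is homogeneous, so it extends continuously and $F$-linearly to $\widehat{CH}{}^G(X_\xi,i)_F$.

The homomorphism $\mu_\lambda$ is an automorphism of $\mathbb G_m\times L$ followed by the projection to $L$. Restriction along the automorphism commutes with $\tau$, because $\tau$ is independent of the chosen representations. Restriction along the projection commutes with $\tau$ by (R3), applied to $\mathbb P^{n-1}\times(X_\xi)_n\to(X_\xi)_n$.

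If $\alpha$ has weight $a$, then $\mu_\lambda^*\alpha=t^{\lambda(a)}\alpha$. So $\mu_\lambda^*\tau(\alpha)=e^{\lambda(a)z}\tau(\alpha)$ by (R2), and
$$\delta_\lambda\tau(\alpha)=\lambda(a)\tau(\alpha). \tag{6.3}$$

By (6.1), such classes $\tau(\alpha)$ span a dense subspace. So $\delta_\lambda$ is additive in $\lambda$. Extend it $F$-linearly to $\lambda\in\operatorname{Hom}(A,F)=\operatorname{Hom}(A,\mathbb Z)\otimes F$. For a derivation $\partial$ of $F$, define
$$\nabla_\partial=1\otimes\partial-\delta_{\lambda_\partial},\qquad\lambda_\partial(a)=\partial a/a .$$

By the Leibniz rule, $1\otimes\partial$ is continuous for all the adic topologies above. It commutes with $\mathrm{pr}^*$, $\varepsilon_*$ and $\tau$, since these are defined over $\mathbb Q$. For $\alpha$ of weight $a$ and $f\in F$, equation (6.3) gives
$$\nabla_\partial\,\tau\theta(\alpha\otimes f)=\tau(\alpha)\otimes\big(\partial(af)-f\,\partial a\big)=\tau\theta(\alpha\otimes\partial f).$$
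Hence
$$\tau^\xi\circ(1\otimes\partial)=\nabla_\partial\circ\tau^\xi. \tag{6.4}$$

Part A(2) follows from A(1), (6.2), (6.4) and the next lemma.

**Lemma 6.1.** *Let $R$ be a $\mathbb Q$-algebra and $\mathfrak p$ a prime whose residue field $\kappa$ is finitely generated. Let $F/\kappa$ be finite Galois with group $\Gamma$, and put $\mathfrak m=\ker(R\otimes F\to F)$. For every $R$-module $M$, the natural map identifies $M^\wedge_{\mathfrak p}$ with the set of $\Gamma$-invariant elements of $(M\otimes F)^\wedge_{\mathfrak m}$ killed by all $1\otimes\partial$.*

*Proof.* Elements of $R\setminus\mathfrak p$ are units modulo $\mathfrak m^n$. So we may assume that $R$ is local with maximal ideal $\mathfrak p$. Since $\kappa$ is formally smooth over $\mathbb Q$, we can choose compatible sections $\kappa\to R/\mathfrak p^n$.

Let $\Delta=\ker(\kappa\otimes_{\mathbb Q} F\to F)$. In $(R/\mathfrak p^n)\otimes F$, the ideal $\mathfrak m$ is generated by $\mathfrak p$ and $\Delta$. Hence
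$$(M\otimes F)^\wedge_{\mathfrak m}=\varprojlim_n\ (M/\mathfrak p^nM)\otimes_\kappa\big((\kappa\otimes F)/\Delta^n\big).$$

Let $f_1,\dots,f_d$ be a transcendence basis of $\kappa$, and put $v_j=1\otimes f_j-f_j\otimes1$. Let $\Delta_F=\ker(F\otimes_{\mathbb Q}F\to F)$. Since $F$ is finite separable over both $\kappa$ and $\mathbb Q(f_1,\dots,f_d)$,
$$(\kappa\otimes F)/\Delta^n=(F\otimes F)/\Delta_F^n=F[v_1,\dots,v_d]/(v)^n.$$
Here the coefficients come from the left tensor factor.

The action of $\gamma$ becomes $\gamma\otimes\gamma$, which acts on the coefficients and fixes each $v_j$. The derivations $\partial/\partial f_j$ form an $F$-basis of $\operatorname{Der}_{\mathbb Q}(F)$, and $1\otimes\partial/\partial f_j$ becomes $\partial/\partial v_j$. We obtain
$$(M\otimes F)^\wedge_{\mathfrak m}=(M^\wedge_{\mathfrak p}\otimes_\kappa F)[[v_1,\dots,v_d]].$$
The elements killed by all $\partial/\partial v_j$ are the constants $M^\wedge_{\mathfrak p}\otimes_\kappa F$. Their $\Gamma$-invariants are $M^\wedge_{\mathfrak p}$. ∎

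### 6.4. Proof of A(3)

Take $H=GL(V)$, and let $N$ be as in Theorem C. Let $F$ be the $N$-th cyclotomic field, and put $M=K'_i(G,X)\otimes F$. By (5.4), there are only finitely many split points $\xi:R(G)\to F$ for which all roots of $P_\xi$ are $N$-th roots of unity.

Suppose $\tau^\xi(\alpha)=0$ for all of them. By A(1), $\alpha\in\mathfrak m_\xi^nM$ for all these $\xi$ and all $n$.

Let $h:R(T)\to F$ send each $t_j$ to an $N$-th root of unity, and let $\mathfrak m_h\subset R(T)\otimes F$ be the corresponding maximal ideal. Consider the product of the $\mathfrak m_\xi$ over those $\xi$ that agree with $h$ on $R(H)$. By (5.4), a power of this product lies in the ideal generated by $\mathfrak m_h\cap(R(H)\otimes F)$. By the Chinese remainder theorem, the image of $\alpha$ in $K'_i(T,Y)\otimes F$ therefore lies in $\mathfrak m_h^n\big(K'_i(T,Y)\otimes F\big)$ for all $n$.

The product of all these ideals $\mathfrak m_h$ is $\mathfrak n\otimes F$, with $\mathfrak n$ as in Proposition 3.2(4). By the Chinese remainder theorem and that proposition, the image of $\alpha$ is zero. By Lemma 2.1, $\alpha=0$. ∎
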